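# Chaotic collective atomic motion in two-component Bose-Einstein condensates at arbitrary coupling strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the coupled pendulums model of an immiscible binary Bose-Einstein condensate, in which the central condensate is a movable barrier between two bilateral condensates. The evidence for chaos in this model consists of numerical solutions and a Melnikov argument that treats the barrier as a weak prescribed drive. We keep the back-action on the barrier exactly and prove that Smale horseshoes exist for every nonzero coupling $\eta$ and every nonzero effective interaction $\Lambda_{\rm eff}$. For any tunneling energy $k>0$, every sufficiently high energy level is chaotic, so that the model has no second analytic integral. In the weak-link limit $k\to0$, the chaotic levels fill the whole energy range, apart from an arbitrarily small neighborhood of a compact countable set. The proof continues the separatrices to complex phases, where the return map tends at large amplitude to an entire map that admits no connection. No numerical input or nondegeneracy hypothesis is used.

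## I. INTRODUCTION

Two weakly linked Bose-Einstein condensates (BECs) exchange atoms coherently. The resulting Josephson oscillations and macroscopic quantum self-trapping (MQST) were predicted in Ref. [1] and observed in Ref. [2]. An external periodic drive can make this motion chaotic [3,4].

Syu, Lee, and Lin [5] proposed a junction that supplies its own drive. In an immiscible mixture, one component sits at the trap center and separates the other into two parts. They reduced the Gross-Pitaevskii (GP) equations to a coupled pendulums (CP) model,

$$H=\frac{\Lambda}{2}z^2-2k\sqrt{1-z^2}\cos\phi+\frac{p^2+\omega^2\xi^2}{2}-\eta z\xi .\tag{1}$$

Here $z$ and $\phi$ are the population imbalance and relative phase of the bilateral condensates, $\xi$ is the displacement of the central one, and $p=\dot\xi$. The effective interaction is $\Lambda_{\rm eff}=\Lambda-\eta^2/\omega^2$.

For $|\Lambda_{\rm eff}|>2k$, Ref. [5] found irregular trajectories near a hyperbolic fixed point and supported them with a Melnikov calculation. That calculation replaces $\xi(t)$ by a given oscillation and works to first order in its effect. It leaves the existence of chaos unproved, because $\eta$ is of order one and a first-order calculation does not control the separatrix splitting when the barrier oscillates much faster than the junction.

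The Hamiltonian (1) is also a classical extended Dicke model, whose chaos has been explored numerically [6,7]. For $\Lambda=0$, Maciejewski and Szumiński [8] excluded an extra meromorphic integral of the five-dimensional equations. Their proof uses a solution of zero spin length and does not produce chaotic orbits. The autonomous Melnikov method [9] requires small coupling. Beyond its range, exponentially small splitting is governed by a Stokes constant [10–13], whose nonvanishing has to be established separately in each problem. Reference [14] is a recent example and reviews such results.

In this work we prove chaos in the full autonomous model. We call an energy level *chaotic* if it contains a horseshoe, that is, a compact hyperbolic set on which an iterate of a return map is conjugate to the full shift on two symbols. Fix $\omega>0$, $\eta\neq0$, and $\Lambda_{\rm eff}\ne0$, and put $E_{\min}=\min(0,\Lambda_{\rm eff}/2)$. This is the ground-state energy at $k=0$. The results are the following.

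**(A)** *For every $k_{\max}>0$ there is $E_0$ such that the level $H=E$ is chaotic for all $E\ge E_0$ and all $0<k\le k_{\max}$.*

**(B)** *There is a compact countable set $\mathcal E$ with the following property. For every open neighborhood $\mathcal N$ of $\mathcal E$ there is $k_0>0$ such that, for $0<k<k_0$, every level $E\ge E_{\min}$ outside $\mathcal N$ is chaotic.*

Several ideas are borrowed. Passing to a limit map near a complex singularity of the separatrix is due to Lazutkin (see Ref. [10]). The absence of saddle connections for entire maps is Ushiki's theorem [15], whose argument we adapt to a parabolic limit. Generic nonvanishing through analyticity in an amplitude appears in Ref. [11]. There the continuation starts from small amplitude, whereas here it starts from infinite amplitude.

The paper proceeds as follows. Section II derives the return map. Section III finds its resonant periodic solutions, and Sec. IV describes their separatrices. Section V proves (A) and (B), and Sec. VI concludes. The detailed estimates are in the Appendix.

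## II. COUPLED PENDULUMS DYNAMICS AND THE RETURN MAP

The equations of motion are

$$\dot z=-2kr\sin\phi,\qquad \dot\phi=\Lambda z+\frac{2kz}{r}\cos\phi-\eta\xi,\qquad \ddot\xi+\omega^2\xi=\eta z,\tag{2}$$

with $r=\sqrt{1-z^2}$. We may take $\eta>0$. We apply the canonical displacement familiar from polaron theory,

$$q=\xi-\eta z/\omega^2,\qquad \varphi=\phi-\eta p/\omega^2,$$

and write $p=\sqrt{2\omega I}\sin\theta$, $\omega q=-\sqrt{2\omega I}\cos\theta$. Then

$$H=\tfrac12\Lambda_{\rm eff}z^2+\omega I-2kr\cos(\varphi+\eta p/\omega^2).\tag{3}$$

For $k=0$, the phase $\varphi$ advances by $2\pi az$ in one period of the barrier, where $a=\Lambda_{\rm eff}/\omega$. Fix a resonance $az_*=m/n$, with $|z_*|<1$, $n\geq1$, and $m,n$ coprime. On the level $H=E$ put $\omega I=E-\Lambda_{\rm eff}z_*^2/2-\omega K$. Then $K(\varphi,z,\theta)$ solves

$$K=\frac a2(z^2-z_*^2)-\kappa r\cos(\varphi+\Theta),\qquad \Theta=\sqrt{B^2-2\mu K}\,\sin\theta,\tag{4}$$

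where

$$\kappa=\frac{2k}{\omega},\qquad \mu=\frac{\eta^2}{\omega^3},\qquad B=\frac{\eta}{\omega^2}\sqrt{2E-\Lambda_{\rm eff}z_*^2}.\tag{5}$$

With $\theta$ as time, $\varphi'=\partial_zK$ and $z'=-\partial_\varphi K$. This reduction is exact, and the back-action is carried by $\mu$. We denote by $F$ the return map from $\theta=0$ to $\theta=2\pi$.

The small parameter is $\epsilon=\kappa/(2\sqrt B)$, which tends to zero both at high energy and for a weak link. We allow complex phases and define

$$\chi=\varphi-i\ln\epsilon,\qquad w=re^{i\chi},\qquad \tilde w=\epsilon^2re^{-i\chi},\qquad W=\max\big(|e^{i\chi}|,\epsilon^2|e^{-i\chi}|\big).$$

Thus $W\ge\epsilon$, with equality for real $\varphi$. The last term of $K$ is $-\sqrt B(we^{i\Theta}+\tilde we^{-i\Theta})$, and implicit differentiation gives

$$\begin{aligned}
\Omega z'&=i\sqrt B\,(we^{i\Theta}-\tilde we^{-i\Theta}),\\
\Omega w'&=iz\,(aw+\kappa\epsilon e^{-i\Theta}),\\
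\Omega\tilde w'&=-iz\,(a\tilde w+\kappa\epsilon e^{i\Theta}),
\end{aligned}\tag{6}$$

where

$$\Omega=\frac{\dot\theta}{\omega}=1-\frac{i\mu\sqrt B\sin\theta}{\sqrt{B^2-2\mu K}}\,(we^{i\Theta}-\tilde we^{-i\Theta}).$$

These equations remain meaningful at $\epsilon=0$, with $\tilde w=0$. They then define a map $F^B$, which is the limit of $F$ as $k\to0$ at fixed $\chi$. This map depends holomorphically on $B$ for ${\rm Re}\,B>0$.

Part 1 of the Appendix shows that, for some $\rho>0$, the map $F$ is holomorphic on $W<\rho$, $|z-z_*|<\rho$, with

$$F(\chi,z)=\big(\chi+2\pi az+O(W),\;z+O(W)\big).\tag{7}$$

The constants are uniform for bounded $\kappa$ and real $B$ bounded away from zero. For $F^B$ they are also locally uniform in complex $B$. As a Hamiltonian map, $F$ preserves $d\chi\wedge dz$ and the integrals $\oint z\,d\chi$ around the cylinder.

Below we shrink $\rho$ finitely many times. Cauchy's inequalities allow us to differentiate estimates such as (7), because $W$ changes by a bounded factor on unit disks. The symbol $\asymp$ means equality up to bounded factors.

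## III. PERIODIC SOLUTIONS AND STABILITY ANALYSIS

Let $G=F^n-(2\pi m,0)$, and define

$$v=n(\chi\circ G-\chi)=2\pi an^2(z-z_*)+O(W).$$

Since $a\ne0$, we can use $(\chi,v)$ as coordinates. In them

$$G(\chi,v)=(\chi+v/n,\;v+U),\qquad U=O(W).$$

Let $\Delta z=z\circ G-z$, and let $d(\chi)$ be its value on $v=0$. We first show that

$$d(\chi)=c\,e^{in\chi}+\bar c\,\epsilon^{2n}e^{-in\chi}+O(W^{n+1}),\tag{8}$$

where $c$ is the $n$th Fourier coefficient of $d$.

Suppose that $d=O(W^j)$, which holds for $j=1$. For a point $P$ on $v=0$ we have $G(P)=P+(0,d)$ in the coordinates $(\chi,z)$. Since $F$ commutes with $G$, Eq. (7) gives

$$G(FP)-FP=d\,\big(2\pi a+O(W),\,1+O(W)\big).$$

Hence $v(FP)=O(d)$. Because $\partial_v\Delta z=O(W)$, it follows that $d(\chi(FP))=d(\chi)[1+O(W)]$. Also $\chi(FP)=\chi+2\pi m/n+O(W)$, so

$$d(\chi+2\pi m/n)-d(\chi)=O(W^{j+1}).$$

Up to $O(W^{j+1})$, therefore, $d$ equals its average over the $n$ translations.

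This average contains only harmonics that are multiples of $n$. Its constant term vanishes because $G$ preserves $\oint z\,d\chi$. The harmonic of order $l$ is $O((W/\rho)^{|l|})$. Induction up to $j=n$ proves (8), the coefficient $\bar c$ following from reality when $\epsilon>0$.

We now have $U(\chi,0)=[2\pi an^2+O(W)]\,d$. On $v=0$ the Jacobian of $G$ is $1+\partial_vU-\partial_\chi U/n$. It also equals $1+O(U(\chi,0))$, since the invariant area has a holomorphic nonvanishing density. Thus $\partial_vU(\chi,0)=O(W^n)$, and

$$U(\chi,v)=U(\chi,0)+O(W^n|v|+W|v|^2).\tag{9}$$

Assume from now on that $c$ is bounded away from zero. With $C=2\pi an^2c$, define

$$e^{i\beta}=2iC,\qquad Y=n\chi+\beta,\qquad h^2=2|C|\epsilon^n,$$

$$s(Y)=-i\big(e^{iY/2}-h^2e^{-iY/2}\big),\qquad \delta=h+|s|\asymp W^{n/2},\qquad \gamma=1/n.$$

For $|v|=O(\delta)$, Eqs. (8) and (9) become

$$G(Y,v)=\big(Y+v,\;v+ss'+\mathcal R\big),\qquad \mathcal R=O(\delta^{2+\gamma}),\tag{10}$$

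where $s'=ds/dY$. Cauchy's inequalities give $\partial_Y\mathcal R=O(\delta^{2+\gamma})$ and $\partial_v\mathcal R=O(\delta^{1+\gamma})$.

For $h>0$, the variable $X=Y+2i\ln h$ is real on the physical phase space. Moreover $s=2h\sin(X/2)$ and $ss'=h^2\sin X$, so (10) is a perturbed discrete pendulum.

For small $h$ it has fixed points $P_j$ at $v=0$, $X=2\pi j+O(h^\gamma)$. Their linearizations have determinant one and trace $2+h^2[1+o(1)]$, so they are saddles. Since $F(P_j)=P_{j+m}$, they form a single periodic orbit of $F$ on the cylinder. We shift $\beta$ by $O(h^\gamma)$ to place $P_0$ at $X=0$, which preserves the form of (10).

## IV. REGULAR MOTION ALONG THE SEPARATRICES

### A. The invariant curves

The pendulum separatrix solves $dY/d\tau=s(Y)$:

$$Y(\tau)=-2i\,{\rm Log}\Big(-h\coth\frac{h\tau}{2}\Big),\qquad s=\frac{2ih}{\sinh h\tau},\qquad s'=-h\coth h\tau.\tag{11}$$

The real separatrix $0<X<2\pi$ is the line ${\rm Im}\,\tau=\pi/2h$. At $h=0$ these formulas become $Y=-2i\,{\rm Log}(-2/\tau)$, $s=2i/\tau$, and $s'=-1/\tau$. We use the domain

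$$D=\{\tau:L(\tau)>R\},\qquad L(\tau)={\rm dist}\big({\rm Im}\,\tau,\;\pi\mathbb Z/h\big)-{\rm Re}\,\tau,\tag{12}$$

where the distance means $|{\rm Im}\,\tau|$ if $h=0$.

Part 3 of the Appendix proves the following for a fixed large $R$ and all small $h\ge0$. The map $G$ has an invariant curve

$$v=S^u(Y)=s(Y)\,[1+O(\delta^\gamma)],\tag{13}$$

holomorphic on $Y(D)$. On this curve $G^{-1}$ acts by a map $f:D\to D$ with

$$f(\tau)=\tau-1+O(\delta^\gamma).\tag{14}$$

For $h>0$, its real part is an arc of the unstable curve of $P_0$, extending a fixed distance beyond $X=\pi$. For $h=0$, it is the only invariant curve obeying (13), even if $R$ is increased. In that case it depends holomorphically on $B$ for the maps $F^B$.

The same construction applies to $G^{-1}$. Indeed, with $\hat v=Y-Y\circ G^{-1}$, the reflection $(Y,\hat v)\mapsto(2\pi-\bar Y,\bar{\hat v})$ brings $G^{-1}$ to the form (10). We obtain an invariant curve $v=S^s(Y)$ over the mirror domain $\tau\mapsto-\bar\tau$, translated in $Y$ by $O(h^\gamma)$. For $h>0$ it is the stable curve of $P_1$.

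### B. Connections and their limits

Both curves are defined over a segment of the line ${\rm Re}\,Y=\pi$, which corresponds to imaginary $\tau$. For $h=0$ this segment is a half-line, and for $h>0$ it passes through the real point $X=\pi$. We say that $F$ has a *connection* if $S^u=S^s$ there. Otherwise we say that $F$ is *split*. The definition refers to a chosen value of $\beta$ modulo $2\pi n$.

Connections survive limits, in the following sense.

**(P)** *Let $F_j$ obey (7) uniformly, with $\epsilon_j\ge0$ and $\epsilon_j\to0$. Suppose that $F_j$ converges locally uniformly to a map with $c\ne0$. If every $F_j$ has a connection, then so does the limit, for some choice of $\beta$.*

To see this, note that $c_j\to c$ and $h_j\to0$. Along a subsequence $\beta_j$ converges modulo $2\pi n$. By (13) and Montel's theorem, $S^u_j$ and $S^s_j$ converge along a further subsequence. The limits are invariant and obey (13), so by uniqueness they are the curves of the limit map. They agree on ${\rm Re}\,Y=\pi$.

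## V. CHAOTIC DYNAMICS

### A. From splitting to horseshoes

Let $h>0$ be small and let $F$ be split. The real curves $z^u(\varphi)$ and $z^s(\varphi)$ then have an analytic difference that is not identically zero near $X=\pi$. We show that this difference changes sign.

Join $P_0$ to $P_1$ by a path that follows the unstable curve, then a vertical segment near $X=\pi$, then the stable curve. The form $G^*(z\,d\varphi)-z\,d\varphi$ has a primitive which is a sum along $n$ iterates of $F$. This primitive takes the same value at $P_0$ and $P_1$, since they belong to one periodic orbit. The path and its image therefore enclose zero signed area.

If $z^u-z^s$ had no zero, the segment, its image, and the two arcs between them would form a simple closed curve. Such a curve has nonzero area, so a zero exists. Placing the segment at that zero shows that the integral of $z^u-z^s$ over one step of $G$ vanishes. Hence the difference changes sign, and the curves cross topologically.

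Applying iterates of $F$, we obtain a closed cycle of crossings $P_0\to P_1\to\dots\to P_n=P_0$. We now use two published results.

- Burns and Weiss [16] proved that a topological crossing of stable and unstable curves, homoclinic or in a heteroclinic cycle, gives positive topological entropy. Transversality is not required.
- Katok [17] proved that a $C^2$ surface diffeomorphism with positive topological entropy has a horseshoe.

Both constructions take place in an arbitrarily small neighborhood of the cycle, so it suffices that $F$ is defined on an annulus. Thus **if $\epsilon>0$ is small and $F$ is split, the energy level is chaotic.**

### B. The large-amplitude limit

Let $B\to\infty$ with $\kappa\ge0$ bounded and $B-\pi/4\to\alpha$ modulo $2\pi$. Tunneling is then concentrated at the two stationary points of $B\sin\theta$, as in Landau-Zener-Stückelberg interferometry [18]. In the variables $z$ and $\psi=-i\ln w=\chi-i\ln r$, Part 2 of the Appendix shows that $F$ converges locally uniformly to

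$$F_\infty=T_{\pi/2}\,V_-\,T_\pi\,V_+\,T_{\pi/2},\tag{15}$$

where

$$T_t(\psi,z)=(\psi+atz,\;z),\qquad V_\pm(\psi,z)=\big(\psi,\;z+i\sqrt{2\pi}\,e^{\pm i\alpha}e^{i\psi}\big).$$

This is a holomorphic automorphism of all of $\mathbb C^2$.

#### 1. The resonant coefficient

For $m/n=0/1$, Eq. (15) gives $c=2i\sqrt{2\pi}\cos\alpha$. To cover $\cos\alpha=0$ and other values of $z_*$, we show that

$$c\neq0\quad\text{whenever $n$ is odd and } e^{2i\alpha}=(-1)^m.\tag{16}$$

The positivity argument is the classical one for the semistandard map [19].

Put $b=i\sqrt{2\pi}e^{i\alpha}$. Up to conjugation by $T_{\pi/2}$ and a translation by $2\pi m$, the map $F_\infty$ consists of two steps of

$$z_{j+1}=z_j+be^{i\psi_j},\qquad \psi_{j+1}=\psi_j+\pi az_{j+1}+\pi m .$$

The rotation angle at $z_*$ is $\nu=\pi m(n+1)/n$. Since $n$ is odd, $e^{i\nu}$ is a primitive $n$th root of unity.

In the equation $\psi_{j+1}-2\psi_j+\psi_{j-1}=\pi abe^{i\psi_j}$, insert

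$$\psi_j=\vartheta+j\nu-ig(x_j),\qquad x_j=-i\pi ab\,e^{i(\vartheta+j\nu)},\qquad g(x)=\sum_{l=1}^{n-1}g_lx^l .$$

The residual is $O(x_0^n)$ provided that

$$4\sin^2(l\nu/2)\,g_l=[x^l]\,xe^{g(x)},\qquad 1\le l<n,$$

where $[x^l]$ denotes a Taylor coefficient. This recursion gives $g_l>0$, and hence $\sigma=[x^n]\,xe^{g(x)}>0$.

The true orbit with the same $\psi_{-1}$ and $\psi_0$ differs from this ansatz by $O(x_0^n)$ during $2n$ steps. Therefore

$$\psi_{2n}-\psi_0-2n\nu=O(x_0^n),\qquad z_{2n}-z_0=\frac{2ni\sigma}{\pi a}\,x_0^n+O(x_0^{n+1}).$$

Our coordinate changes shift the phase only by functions of $z$, so the initial point has $v=O(x_0^n)$. Since $\partial_v\Delta z=O(W)$ and $W\asymp|x_0|$, the function $d$ has the same leading term as $z_{2n}-z_0$. This proves (16).

#### 2. Absence of connections

We now prove that **$F_\infty$ is split whenever $c\ne0$, for every choice of $\beta$.**

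Let $\Gamma(\tau)$ be the point of the curve (13) above $Y(\tau)$, written in the coordinates $(\psi,z)$. It is an injective immersion of $D$, and $e^{i\psi}\to0$ along it as $\tau\to\infty$.

We first straighten the map (14) by the standard construction of a Fatou coordinate [20]. For large $R'$, the sector

$$\Sigma=\{{\rm Re}\,\tau<|{\rm Im}\,\tau|/2-R'\}$$

is invariant under $f$. On it $f'=1+O(|\tau|^{-1-\gamma})$ and $|f^N(\tau)|\ge{\rm const}\,(|\tau|+N)$. Hence $(f^N)'$ converges uniformly, and

$$\Phi(\tau)=\lim_{N\to\infty}\big[f^N(\tau)-f^N(\tau_0)\big]$$

satisfies $\Phi\circ f=\Phi-1$ and $\Phi'=1+O(|\tau|^{-\gamma})$. For large $R'$, the function $\Phi$ is thus injective. By Rouché's theorem its image contains a sector ${\rm Re}\,t<|{\rm Im}\,t|/4-R''$.

Set $\Psi^u=\Gamma\circ\Phi^{-1}$. Because $G$ is an automorphism of $\mathbb C^2$, the relation

$$\Psi^u(t+1)=G\,\Psi^u(t)\tag{17}$$

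extends $\Psi^u$ to an injective holomorphic immersion of the whole plane. Along it, $e^{i\psi}\to0$ as $t\to\infty$ in the sector above. In the same way the stable curve gives an entire injective immersion $\Psi^s$ obeying (17), with the same decay in the mirror sector.

Suppose that there is a connection. The germs of nonsingular holomorphic curves in $\mathbb C^2$ form a Hausdorff Riemann surface, and $\Psi^u,\Psi^s$ lift to injective holomorphic maps into it. The connection makes their images overlap, so their union $\mathcal X$ is connected.

The surface $\mathcal X$ is not compact, because it carries the nonconstant holomorphic function $e^{i\psi}$. It receives a nonconstant map from $\mathbb C$, so by uniformization it is $\mathbb C$ or $\mathbb C\setminus\{0\}$. An injective entire function is affine. Hence $\mathcal X\cong\mathbb C$, and both lifts are onto.

It follows that $\Psi^u$ and $\Psi^s$ differ by an affine change of $t$, which is a translation by (17). The two sectors of decay then cover a neighborhood of infinity. So $e^{i\psi(\Psi^u(t))}$ is an entire function that tends to zero at infinity. It must vanish identically, which is impossible for an exponential. This contradiction proves the claim.

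### C. Results and discussions

#### 1. High energies

Suppose that (A) fails. Then there are nonchaotic levels with $E_j\to\infty$ and $0<k_j\le k_{\max}$. Along a subsequence,

$$\eta\omega^{-2}\sqrt{2E_j}-\pi/4\to\alpha\pmod{2\pi}.$$

If $\cos\alpha\ne0$, choose the resonance $0/1$. Otherwise choose $1/n$, with $n$ odd and $n|a|>1$. In either case (5) gives $B_j-\pi/4\to\alpha$ modulo $2\pi$, and $F_j$ converges to a map $F_\infty$ with $c\ne0$.

By Sec. V A, the maps $F_j$ have connections for large $j$. By (P), so does $F_\infty$. This contradicts Sec. V B and proves **(A)**.

A real-analytic integral is constant on a connected regular energy level that contains a horseshoe [21]. All high levels are connected and regular. Hence every real-analytic integral of (2) is functionally dependent on $H$.

Conversely, $z$ is conserved if $k=0$, and the oscillator energy is conserved if $\eta=0$. For $\Lambda_{\rm eff}\neq0$, the CP model is therefore analytically integrable exactly when $k\eta=0$.

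#### 2. The weak link

Fix a resonance with odd $n$, and consider $F^B$ for ${\rm Re}\,B>0$. Choose $\alpha$ as in (16), and let $B_j=\alpha+\pi/4+2\pi j$. Then $F^{B_j}\to F_\infty$, so the holomorphic function $c(B)$ is not identically zero. Its zeros are isolated.

Remove these zeros from the half-plane. The choices of $\beta$ modulo $2\pi n$ form an $n$-sheeted covering of the remaining domain. On this covering, a connection is locally the simultaneous vanishing of the holomorphic functions

$$B\mapsto(S^u-S^s)(\pi+iy),\qquad y\text{ large}.$$

On each component, connections therefore occur either everywhere or on a discrete set.

Every component contains points above $B_j$ for all large $j$. If connections occurred everywhere on one component, (P) would give a connection for $F_\infty$. This is impossible, so they occur only on a discrete set.

Let $\mathcal E_{m/n}$ consist of the energies $E\le\Lambda_{\rm eff}z_*^2/2$, together with those for which $c(B)=0$ or $F^B$ has a connection for some $\beta$. This set is closed, and its part above $\Lambda_{\rm eff}z_*^2/2$ is countable. With $E_0$ from (A) for $k_{\max}=1$, define

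$$\mathcal E=[E_{\min},E_0]\cap\bigcap_{m/n,\ n\text{ odd}}\mathcal E_{m/n}.\tag{18}$$

The resonances with odd $n$ are dense in $-1<z_*<1$. The infimum of $\Lambda_{\rm eff}z_*^2/2$ over them is therefore $E_{\min}$, and $\mathcal E$ is compact and countable.

Suppose that (B) fails. Then there are nonchaotic levels with $k_j\to0$ and $E_j\to E\in[E_{\min},E_0]\setminus\mathcal E$. Choose a resonance with $E\notin\mathcal E_{m/n}$. By (6), $F_j\to F^B$, and this limit has $c\neq0$ and is split. Section V A and (P) again give a contradiction, which proves **(B)**.

Since $H\ge E_{\min}-2k$, it follows that the total Lebesgue measure of the attainable energies that are not chaotic tends to zero as $k\to0$.

The resonance $0/1$ is the one examined in Ref. [5]. To first order in $w$, Eq. (6) gives

$$c(B)=2\pi i\sqrt B\,J_0(B),\qquad h^2\simeq4\pi^2|a\kappa J_0(B)|.$$

Below the first zero of the Bessel function $J_0$, the saddle lies near $\varphi=\pi$ for $\Lambda_{\rm eff}>0$ and near $\varphi=0$ for $\Lambda_{\rm eff}<0$. These are the positions of the hyperbolic points of Ref. [5], and the split curve is the boundary between Josephson oscillations and running-phase MQST.

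The barrier amplitude on this orbit is close to $\sqrt{2E}/\omega$. It can be chosen arbitrarily small in (B), as the derivation of the CP model requires. The other resonances give chaos within the self-trapped regime.

## VI. CONCLUSIONS

We have proved that the CP model is chaotic for every $k>0$, $\eta\ne0$, and $\Lambda_{\rm eff}\ne0$. This covers the whole region $|\Lambda_{\rm eff}|>2k$ proposed in Ref. [5], and also the region $0<|\Lambda_{\rm eff}|\le2k$. Horseshoes occur on all high energy levels. For a weak link they occur at all energies outside a set of small measure, whatever the strength of the coupling to the barrier.

The results concern the model (1), not the GP equations, and the large displacements in (A) lie outside the range in which that model was derived. The thresholds $E_0$ and $k_0$ are not explicit, and we do not show that the chaotic orbits have positive volume. The case $\Lambda_{\rm eff}=0$, the limit $k\to0$ at fixed $\Lambda_{\rm eff}/2k$, and the energies in $\mathcal E$ remain open.

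## APPENDIX

### 1. Estimate of the return map

Put $\Theta_0=B\sin\theta$ and $M=|w|+|\tilde w|$. For small $|z-z_*|$ and $M$, Eq. (4) is a contraction in $K$. Its solution obeys $K=O(|z-z_*|+\sqrt B\,M)$, and

$$\Theta-\Theta_0=O(B^{-1}+B^{-1/2}M),\qquad \Omega=1+O(B^{-1/2}M).\tag{A1}$$

By van der Corput's lemma,

$$Q(\theta)=\sqrt B\int_0^\theta e^{iB\sin t}\,dt$$

is bounded on $[0,2\pi]$, uniformly in real $B$.

Let $W$ denote its initial value. As long as $z$ stays near $z_*$, Eq. (6) and Gronwall's inequality give $w,\tilde w,w',\tilde w'=O(W)$. By (A1),

$$z'=i(wQ'-\tilde w\bar Q')+O(W).$$

Integration by parts yields $z(\theta)-z(0)=O(W)$. For small $\rho$ the solution therefore exists up to $\theta=2\pi$, and $z'=O(\sqrt B\,W)$.

Let $A(\theta)=a\int_0^\theta z\,\Omega^{-1}dt=az(0)\theta+O(W)$. Then

$$w(\theta)=e^{iA(\theta)}\Big[w(0)+i\kappa\epsilon\int_0^\theta ze^{-iA}e^{-i\Theta}\,\Omega^{-1}dt\Big].$$

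Using (A1) and integrating by parts against $\bar Q$, we find that the integral is $O(B^{-1/2}+W)$. Since $\kappa B^{-1/2}=2\epsilon\le2W$, the second term in the bracket is $O(\epsilon W)$.

If $|e^{i\chi}|\ge\epsilon$, then $|w(0)|\asymp W$, and so

$$w(\theta)=w(0)\,e^{iaz(0)\theta}\,[1+O(W)].$$

Together with $w=r(z)e^{i\chi}$, this proves (7). If $|e^{i\chi}|\le\epsilon$, we use $\tilde w$ in the same way.

For $\epsilon=0$ and $B$ in a compact subset of ${\rm Re}\,B>0$, Eq. (7) follows directly from $z'=O(w)$ and $w'=iazw/\Omega$.

### 2. The limit $B\to\infty$

At fixed initial $(\chi,z)$, we have $\tilde w,\tilde w'=O(\epsilon)=O(B^{-1/2})$. Expanding (4) and (6) one order further gives

$$w'=iazw+O(B^{-1/2}),$$

$$z'=iwQ'-i\tilde w\bar Q'-2\mu\sin\theta\,w^2e^{2i\Theta_0}+O(B^{-1/2}).$$

The functions $w$ are uniformly Lipschitz. Integration by parts therefore shows that the integrals of the second and third terms of $z'$ tend to zero.

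By stationary phase, $Q$ converges boundedly to a step function $Q_\infty$ away from its two jumps. The jumps are $\sqrt{2\pi}e^{i\alpha}$ at $\theta=\pi/2$ and $\sqrt{2\pi}e^{-i\alpha}$ at $\theta=3\pi/2$.

Along a subsequence, $w$ converges uniformly and $w'$ converges weakly. We may then pass to the limit in $\int wQ'=wQ-\int w'Q$. The limit solves

$$w'=iazw,\qquad dz=iw\,dQ_\infty.$$

This system has a unique solution, whose return map is (15). The uniform bound (7) and Vitali's theorem make the convergence locally uniform.

### 3. Construction of the invariant curves

We iterate the graph $S_0=s$ under (10). Let $\ell(\tau)$ be the distance from $\tau$ to the poles of $s$. On $D$ we have $h\,{\rm Re}\,\tau\le\pi/2$ and $\ell\ge L/\sqrt2$. Equation (11) then gives

$$\delta\asymp h+1/\ell,\qquad |s|\asymp\delta\,e^{h{\rm Re}\,\tau},\qquad |s'|\le\delta.\tag{A2}$$

In particular, $\delta$ is small throughout $D$ when $R$ is large and $h$ is small.

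For $|v|\le2|s|$ we have

$$\mathcal R=O(|s|\delta^{1+\gamma}).\tag{A3}$$

This is immediate where $|s|\asymp\delta$. Elsewhere on $D$ the point is near $P_0$, and (A3) follows from $\mathcal R(P_0)=0$ and the derivative bounds after (10).

*One step.* Consider a holomorphic graph $v=s(1+u)$ with $|u|\le1/20$ on $D$. Since $d\ln s/d\tau=s'$,

$$Y(\tau+x)-Y(\tau)=s\,x\,[1+O(\delta)]\qquad(|x|\le2).$$

So $G$ moves $\tau$ to $\tau+1+u+O(\delta)$, which is within $1/10$ of $\tau+1$.

For every $\tau\in D$, the disk of radius $1/2$ about $\tau-1$ lies in $D$. By Rouché's theorem it contains exactly one preimage of $\tau$. This preimage is holomorphic in $\tau$ and lies within $1/10$ of $\tau-1$. The image graph is thus again holomorphic on $D$. By (A3), $u$ changes by $O(\delta)$ in this step, so the new $|u|$ is at most $1/10$.

*Uniform bound.* Let $e=v^2-s^2$. Using (10), (A3), and $(s^2)''=O(\delta^2)$, we find that one step changes $e$ by $O(|s|^2\delta^{1+\gamma})$.

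Suppose that $S_0,\dots,S_{N-1}$ obey $|u|\le1/20$. A point $\tau_0$ on $S_N$ has successive preimages $\tau_1,\dots,\tau_N$ on these graphs, and $e=0$ at the last one.

Each backward step increases $L$ by at least $0.85$, so $\ell_j\ge j/2$. Also $\ell_j\ge\ell_0-1.1j$. Together these give $\ell_j\ge(\ell_0+j)/6$. Since ${\rm Re}(\tau_j-\tau_0)\le-0.9j$, Eq. (A2) yields

$$|e|\le{\rm const}\;|s_0|^2\delta_0^{\gamma-2}\sum_{j\ge1}\Big(h+\frac1{\ell_0+j}\Big)^3e^{-hj}\le{\rm const}\;|s_0|^2\delta_0^{\gamma},$$

where the subscript $0$ denotes values at $\tau_0$.

Hence $(1+u)^2-1=O(\delta^\gamma)$. As $|u|\le1/10$, we get $u=O(\delta^\gamma)$, with a constant independent of $N$ and $R$. For large $R$ and small $h$ this restores $|u|\le1/20$ and closes the induction. For $h>0$, all the graphs have period $2\pi i/h$ in $\tau$. They are therefore functions of $Y$, and they extend holomorphically to $P_0$.

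*Convergence and uniqueness.* Define

$$D'=\{h\,{\rm Re}\,\tau<-2\}\quad(h>0),\qquad D'=\{{\rm Re}\,\tau<-|{\rm Im}\,\tau|-3R\}\quad(h=0).$$

We take $hR\le1$. The set $D'$ is backward invariant, and ${\rm Re}\,s'\ge{\rm const}\;\delta$ on it. Disks of a fixed radius in $Y$ about its points lie in the domain of the graphs. By Cauchy's inequality, a graph obeying (13) has slope $s'+O(\delta^{1+\gamma})$ there.

Let $S$ and $\tilde S$ be two such graphs, with images $S_+$ and $\tilde S_+$. At $Y_+=Y+S(Y)$, Eq. (10) gives

$$(\tilde S_+-S_+)(Y_+)=\big[1-s'+O(\delta^{1+\gamma})\big]\,(\tilde S-S)(Y).\tag{A4}$$

The bracket has modulus at most one on $D'$. Iterating (A4), we obtain for all $N'\ge N$

$$|S_{N'}-S_N|(\tau_0)\le|s(\tau_N)|,$$

and the right-hand side tends to zero as $N\to\infty$. So $S_N$ converges on $D'$, and by Vitali's theorem it converges on all of $D$. The limit $S^u$ is invariant and satisfies (13) and (14).

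Applying (A4) to two invariant graphs proves uniqueness. For $h>0$, the iterates are real for real $X$, and backward orbits on the limit tend to $P_0$. The limit is therefore its unstable curve. For the maps $F^B$, the iterates are jointly holomorphic in $(Y,B)$ and locally uniformly bounded, so $S^u$ is jointly holomorphic as well.
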